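\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}

\title{The jamming transition in multi-hop CSMA\\ and other cruise-control particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle of $n$ wireless nodes relays $\rho n$ packets clockwise. In every time slot the non-empty nodes contend in a uniformly random order, and a node forwards one packet unless a neighbor is already transmitting (CSMA). For $\rho<1/2$ this network has contention-free absorbing states, whose flux is $\rho$. Shneer and Stolyar studied TASEP with holdback as a tractable relative of the network. For the network itself they conjectured a phase transition under rare perturbations, and a downward jump of the unperturbed flux at $\rho=1/2$.

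We prove that the transition and the jump exist. If $\rho<1/4$, contention dies out in expected time $O(n)$, and the flux under rare perturbations tends to $\rho$. If $2/5<\rho<1$, one perturbation can start a jam that lasts for a time exponential in $n$, and the limiting flux is at most $(2+\rho)/6<\rho$. The jump at $1/2$ is at least $1/12$.

These results follow from a general theorem: for a wide class of one-dimensional systems with deterministic free flow, the critical density is positive and strictly below the largest density of free flow. The class includes the Nagel--Paczuski traffic model with any speed limit. We assume no monotonicity, no abelian property and no knowledge of the stationary distribution. The main tool is a construction of the process out of time order, in which the discharge of a branching jam can be analyzed by martingales. We also prove that an open CSMA relay line of any length is stable at every load below $5/12$.
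\end{abstract}

\section{Introduction}

\subsection{The model and motivation}

Consider $n$ sites (nodes) on a circle, holding $\rho n$ particles (packets). A site may hold any number of particles. In each time slot the sites are examined in a new, uniformly random order. A site is selected if it is non-empty and neither of its neighbors has been selected before it. Every selected site then transmits one particle to its clockwise neighbor. We call this the {\em CSMA model}. It describes multi-hop relaying under the standard carrier-sensing protocol, in which adjacent nodes may not transmit together.

The model appears in Appendix B of Shneer and Stolyar \cite{SS19}, as a motivation for TASEP with holdback (TASEP-H). For TASEP-H they found a phase transition from free flow to a jammed phase. Their analysis relies on the fact that a cluster of particles never splits by itself. In the CSMA model clusters split and merge all the time, and \cite{SS19} gives only simulations and conjectures for it.

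The same obstacle arises in road traffic. Nagel and Paczuski \cite{NP95} introduced the {\em cruise-control} version of the Nagel--Schreckenberg automaton \cite{NS92}, in which an unobstructed car at top speed moves deterministically. They observed that free flow and persistent jams are both possible over a range of densities. For top speed $1$ a random walk argument explains this. For higher speeds jams branch, and their theory is phenomenological.

The rigorous results known to us concern models of unit speed. C\'aceres, Ferrari and Pechersky \cite{CFP07} identified the final positions of cars in a slow-to-start model with the departures from an $M/M/1$ queue. Ferrari and Rolla \cite{FR20} described the jams of that model by coalescing random walks. Gray and Griffeath \cite{GG01} solved special cases of a cruise-control automaton, and proved bounds that establish a transition in a symmetric two-parameter family.

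These are all transitions into absorbing states in systems that conserve particles. The best understood system of this kind is activated random walk \cite{RS12,BGHR19}, where the proofs use an abelian property and monotonicity. The CSMA model has neither; see \cite{SS18} for a discussion of non-monotonicity. For recent work on a different non-abelian system, where a sharp threshold is also unknown, see \cite{KLS26}.

\subsection{Formal and typical flux}

The {\em flux} is the stationary mean distance traveled by the particles, per site and per slot. For $\rho<1/2$ the CSMA model is eventually absorbed in an {\em ideal} state, where no two particles are on the same site or on adjacent sites. So its {\em formal} flux is $\rho$. Absorption may, however, take so long that this value is never seen. Following \cite{SS19}, we therefore also consider the {\em typical} flux. This is the flux, for large $n$, of the system in which a random particle is occasionally relocated to a random empty site.

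It is conjectured in \cite[Appendix B]{SS19} that the CSMA model has a critical density $h^*$. Below it almost all particles should move freely, and above it a positive fraction should be jammed. A heuristic argument there suggests $h^*\ge 1/9$. It is also conjectured that the formal flux jumps down at $\rho=1/2$.

\subsection{The discharge of a jam}

Here is the idea of the proofs, stated informally. A jam releases particles at some mean spacing. It should dissolve if this spacing is less than $1/\rho$, and persist if it is greater. This comparison of outflow with inflow is used in \cite{NP95} and \cite{SS19}.

When jams branch, a particle is caught and released many times. Its final distance from the particle ahead is decided in one of these episodes, but which one depends on the future of the particle ahead. In the CSMA model that future depends, in turn, on the particles behind. So the contention rounds that matter are not selected by stopping times, and their outcomes could be biased.

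We show that there is no bias. The process can be constructed with a separate clock for each particle, in such a way that a round is known to matter before its outcome is drawn. The rounds that matter form a sequence, which we call the {\em discharge path}. It moves backward through the particles, and both forward and backward in time. Along this path, one-step drift estimates bound the spacing from above and from below.

\subsection{Main results and contributions}

Our results hold for both perturbation schemes of \cite{SS19}, at the rate used there and at all slower subexponential rates.

\begin{itemize}
\item We define a class of {\bf cruise-control systems}, with top speed $v$ and with free flow possible up to density $1/s$. For each of them the critical density satisfies $0<h^*<1/s$ (Theorem~\ref{th-general}). At low density, absorption takes linear time and the typical flux is $v\rho$ (Theorem~\ref{th-low}). Above some density smaller than $1/s$, jams live exponentially long and the typical flux is strictly less than $v\rho$ (Theorem~\ref{th-high}).

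\item For the {\bf CSMA model}, $1/4\le h^*\le 2/5$, and the typical flux is at most $(2+\rho)/6$ when $2/5<\rho<1$. The formal flux drops at $\rho=1/2$ from $1/2$ to at most $5/12$ (Theorem~\ref{th-csma}).

\item For the {\bf Nagel--Paczuski model} with top speed $v$, we have $1/(v(v+2))\le h^*\le 1/(v+2)$, whereas free flow is possible up to density $1/(v+1)$ (Theorem~\ref{th-np}).

\item An {\bf open CSMA relay line} of any length is stable if its load is below $5/12$. Multi-hop networks were left as an open direction in \cite{SS18}. The same inequality raises the bound $2/5$, proved there for single-hop lines and large circles, to $5/12$ (Theorem~\ref{th-open}).
\end{itemize}

We do not determine $h^*$, and we do not prove that there is only one transition between our two bounds. Section~\ref{sec-discuss} describes what remains open.

\subsection{Paper organization}

Section~\ref{sec-model} defines the class of systems. Section~\ref{sec-path} constructs the discharge path and proves the drift estimates. Sections~\ref{sec-low} and \ref{sec-high} treat low and high density, and Section~\ref{sec-transition} collects the conclusions. Open networks are considered in Section~\ref{sec-open}. Section~\ref{sec-discuss} contains a conjecture. The appendix computes CSMA transmission probabilities.

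\subsection{Basic notation}

We write $a\wedge b$ for the minimum and $a^+$ for the positive part. The positive constants $c,C,\gamma$ may change from line to line. They may depend on the model and on fixed parameters such as $\rho$, but not on the system size or the initial state. Statements about the circle are made for all sufficiently large $n$.

We often use the following standard fact. If a process $Z_m$ has bounded increments whose conditional means are at most $-c$, then $e^{\gamma Z_m}$ is a supermartingale for small $\gamma>0$. In particular, $\P\{\sup_m (Z_m-Z_0)\ge y\}\le e^{-\gamma y}$.

\section{Model}
\label{sec-model}

\subsection{Cruise-control systems}

Fix integers $1\le v<s$ and a finite set of {\em modes}, one of which is called {\em cruising}. A system consists of $k$ particles, each with a position and a mode, either on the line $\Z$ or on a circle of $n$ sites. Particles on the same site form a first-in-first-out queue, whose first member is the {\em contender} of that site.

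Particles are numbered from the front, so their positions satisfy $X_j(t)\ge X_{j+1}(t)$. We call $j-1$ the {\em leader} and $j+1$ the {\em follower} of $j$. The circle is unrolled: $j$ ranges over $\Z$, and $X_{j+k}=X_j-n$. The {\em gap} of $j$ is the distance $g_j=X_j-X_{j+1}$ to its follower; it is infinite for the last particle on the line. The {\em type} of $j$ is the pair (mode, $g_j\wedge s$). A model may forbid some types.

A {\em cluster} is a maximal run of consecutive particles at successive distances less than $s$; it may be a single particle. Its first particle is its {\em head}. On the circle we assume $k<n/(s-1)$, so that some gap is at least $s$ and clusters are finite. A particle is {\em released} if it is cruising and its gap is at least $s$; otherwise it is {\em held}. A released head is {\em free}. A state is {\em ideal} if all particles are free, or equivalently if none is held.

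Slot $t$ takes the state at time $t$ to the state at time $t+1$. Each pair (site, slot) carries a random {\em mark}, and the marks are i.i.d. In a slot, the moves and new modes of the contenders of a cluster are given by a translation-invariant function of their positions, their modes and the marks at their sites. Each contender advances by at most $v$ sites, without overtaking. Other particles keep their positions and modes. A free particle advances by $v$ and stays cruising.

The {\em level} of a particle is
$$
D_j(t)=vt-X_j(t).
$$
It is non-decreasing in both $j$ and $t$, and $g_j=D_{j+1}-D_j$. A particle is {\em delayed} in a slot if its level increases.

We make four assumptions. They involve a constant $\kappa>0$ and a {\em rank} in $\{1,\ldots,R\}$ assigned to each type. In (H1) and (H2) the outcome must be forced by an event depending only on the marks of the particle's cluster, whatever the other clusters do.

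\begin{itemize}
\item[(H1)] With probability at least $\kappa$, a held head becomes released or lowers its rank.
\item[(H2)] With probability at least $\kappa$, a held particle remains held and either is delayed or lowers its rank.
\item[(H3)] If $j$ is delayed in slot $t$ and is released at time $t+1$, then it has a leader and $D_j(t+1)\le D_{j-1}(t)+s$.
\item[(H4)] There are an integer $K$ and a {\em screening} event of positive probability, concerning the marks of $K$ consecutive sites in one slot, with the following property. If the event occurs on two disjoint blocks, then the moves and new modes of the contenders between the blocks are determined by the contenders and marks in the interval that the blocks span.
\end{itemize}

Assumption (H4) holds for every rule of finite range. A system satisfying (H1)--(H4) is called a {\em cruise-control system}.

\subsection{Two examples}

{\em The CSMA model.} Here $v=1$, $s=2$, there is one mode, and the marks are i.i.d.\ uniform priorities. We check the assumptions for the more general protocol in which sites interfere whenever their distance is less than $s$. Take the rank $s+1-(g_j\wedge s)$.

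With probability at least $1/s$, the site of a held head has the highest priority among the occupied sites within its range. Then the head moves and its follower does not, which gives (H1). For (H2), a particle with gap $0$ is either delayed or acquires gap $1$. A particle with $0<g_j<s$ is delayed, and remains held, if the site of its follower has the highest priority among the occupied sites within range of that site. This has probability at least $1/(2s-1)$.

For (H3), the gap of a particle that does not move cannot grow. So $j$ was already released at time $t$. Since it was delayed, it was not a head, and hence $D_j(t+1)=D_j(t)+1\le D_{j-1}(t)+s$.

For (H4), take $K=3(s-1)$ and require the middle $s-1$ sites to have the highest priorities in the block. The decision at a site depends only on chains of interfering sites with increasing priorities, and no such chain crosses this block.

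\medskip
{\em The Nagel--Paczuski model} \cite{NP95}. Here $s=v+1$. The mode of a car is its speed $u\in\{0,\ldots,v\}$, and cruising means $u=v$. Let $d$ be the number of empty sites ahead of the car. If $d>u$, its new speed is $u$ or $(u+1)\wedge v$, with probability $1/2$ each. If $d=u$, the speed is unchanged. If $d<u$, the new speed is $d$ or $(d-1)^+$, with probability $1/2$ each. All cars then advance by their new speeds.

After any slot, the gap of each car exceeds its speed, and we allow only such types. Thus a car is held exactly when $u<v$. Assumptions (H1) and (H2) hold with $\kappa=1/2$ and rank $v+1-u$. A car that has just been delayed is held, so (H3) is vacuous. The rule has finite range.

\subsection{Perturbations. Flux}

As in \cite{SS19}, a {\em perturbation} removes a uniformly chosen particle and puts it on a uniformly chosen empty site. The particle is considered to travel there clockwise, by less than $n$. Its mode, and that of its new leader if the latter is at distance less than $s$, may be reset by any fixed rule that produces an allowed state. For example, the relocated car is stopped, and the speed of the car ahead is lowered if necessary.

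With {\em I-perturbations}, a perturbation follows the movement in each slot independently with probability $r_n$. With {\em A-perturbations} the same happens, but only when the state is ideal. We let $n\to\infty$ with
\begin{equation}\label{eq-regime}
k/n\to\rho\in\Big(0,\frac1{s-1}\Big),\qquad r_n=O(1/n),\qquad \log r_n=o(n).
\end{equation}
The choice in \cite{SS19} is $r_n=\lambda/n$. Denote the flux by $\phi_n$. The stationary distribution need not be unique, and our statements hold for every choice of it. For a given perturbation scheme, the {\em critical density} is
$$
h^*=\sup\{h:\ \phi_n\to v\rho \mbox{ whenever } \rho<h\}.
$$

Put $a_n=n/k$. The sequence $D_j-a_nj$ has period $k$. Its maximum
$$
M(t)=\max_j\,(D_j(t)-a_nj)
$$
does not decrease between perturbations, and
\begin{equation}\label{eq-osc}
M(t)-n\le D_j(t)-a_nj\le M(t)\quad\mbox{for all } j.
\end{equation}
After a perturbation we renumber the particles in order. The label of each particle that was not relocated increases by $0$ or $1$, and the new levels satisfy
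\begin{equation}\label{eq-reloc}
D_{j-1}\le D_j'\le D_j,\qquad\mbox{so that}\qquad M-a_n\le M'\le M .
\end{equation}
Averaging \eqref{eq-osc} over a period, we obtain, in a stationary regime,
\begin{equation}\label{eq-flux}
\phi_n=\frac kn\,(v-\Delta_n),\qquad \Delta_n=\lim_{t\to\infty}\frac{\E[M(t)-M(0)]}{t}.
\end{equation}

\section{The discharge path}
\label{sec-path}

In this section the system consists of particles $1,\ldots,k$ on the line. The initial state is arbitrary, and there are no perturbations.

\subsection{Construction of the process out of time order}

Fix a horizon $t^*$. Give each particle a clock $\tau_j$, initially $0$, and write $d_j=D_j(\tau_j)$. As long as some clock is less than $t^*$, perform the following {\em round}.

\begin{itemize}
\item[1.] Let $f$ be the first label with $\tau_f<t^*$. Let $q$ be the first label $q\ge f$ with $d_{q+1}-d_q\ge s$, or $q=k$ if there is none. Put $t=\tau_q$, and let $p$ be the first label with $\tau_p=t$.
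\item[2.] Read the marks of slot $t$ at the sites of particles $p,\ldots,q$. Update these particles as one cluster, and add $1$ to their clocks.
\end{itemize}

We say that this round {\em processes} the pairs $(j,t)$, $p\le j\le q$. Advancing local clocks whenever it is safe is the principle of conservative distributed simulation \cite{CM79}. The particular order matters here: a particle is advanced only when those ahead cannot proceed without it, or have finished.

\begin{lemma}\label{lem-order}
(i) The construction reproduces the true process up to time $t^*$. Given all earlier rounds, the marks read in a round are i.i.d.\ with their original law.

(ii) If $i<j$, $u<t^*$, $t<t^*$ and $D_j(t)\ge D_i(u)+s(j-i)$, then $(i,u)$ is processed in an earlier round than $(j,t)$.
\end{lemma}

{\em Proof.} (i) We show by induction that $\tau_1\ge\cdots\ge\tau_k$, and that each round processes a whole cluster of the true process. Particles $p,\ldots,q$ all have clock $t$, and their successive distances are less than $s$ by the choice of $q$. If $q<k$, then $\tau_{q+1}\le t$, so
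$$
D_{q+1}(t)\ge d_{q+1}\ge D_q(t)+s.
$$
If $p>1$, then $\tau_{p-1}>t$. The cluster of $p-1$ at time $t$ has therefore been processed already, and it did not contain $p$. Hence $p,\ldots,q$ is a cluster at time $t$, and the clocks remain ordered after the round.

Different clusters at the same time occupy different sites. So the marks read in a round have not been read before, and their locations are determined by earlier rounds. This proves the second assertion.

(ii) Consider the start of the round that processes $(j,t)$, and suppose that $\tau_i\le u$. Then $f\le i<j\le q$, and so
$$
D_j(t)=d_j<d_i+s(j-i)\le D_i(u)+s(j-i).
$$
This contradicts the assumption. $\Box$

\subsection{Definition and basic properties of the path}

Fix a particle $i$ and a level $\ell$. Let $\sigma_i=\min\{t: D_i(t)\ge\ell\}$, and define recursively, for $j\ge i$,
$$
\theta_j=\min\{t\ge\sigma_j:\ j\mbox{ is released at time } t\},\qquad L_j=D_j(\theta_j),
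$$
$$
\sigma_{j+1}=\min\{t\ge 0:\ D_{j+1}(t)\ge L_j+s\}.
$$
The recursion stops at the last particle or at an infinite time. Since $j$ is released at time $\theta_j$, we have $\sigma_{j+1}\le\theta_j$. The inequality may be strict, and then the path goes back in time.

The {\em steps} of the {\em discharge path from $(i,\ell)$} are the pairs $(j,t)$ with $\sigma_j\le t<\theta_j$. List them in lexicographic order as $(j_m,t_m)$, $m=0,1,\ldots$. At each step the particle is held. Particle $j$ has $\nu_j=\theta_j-\sigma_j$ steps, and it is {\em skipped} if $\nu_j=0$. From $\sigma_{j+1}\le\theta_j$ we get
\begin{equation}\label{eq-time}
\theta_j\le\sigma_i+\nu_i+\cdots+\nu_j,\qquad t_m\le\sigma_i+m .
\end{equation}

Let $\cH_m$ be the $\sigma$-algebra generated by the history of the path before the outcome of step $m$. This history consists of
\begin{itemize}
\item the positions and types of each particle $i\le j<j_m$ up to time $\theta_j$, and of $j_m$ up to time $t_m$;
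\item the states of the clusters containing the steps $0,\ldots,m$;
\item the marks of those clusters at the steps $0,\ldots,m-1$.
\end{itemize}
If there is no step $m$, the history is that of the whole path.

\begin{lemma}\label{lem-path}
(i) Given $\cH_m$, on the event that step $m$ exists, the marks used at that step by the cluster of $j_m$ are i.i.d.\ with their original law.

(ii) If $\sigma_j>0$ and $\sigma_{j+1}>0$, then $j$ and $j+1$ are not both skipped.
\end{lemma}

{\em Proof.} (i) It suffices to work on the event $\{\sigma_i\le u\}$ for a fixed $u$. Take $t^*>u+m$. By \eqref{eq-time}, all times in the history are less than $t^*$. Since $D_{j+1}(\sigma_{j+1})\ge D_j(\theta_j)+s$, Lemma~\ref{lem-order}(ii) shows that $(j,\theta_j)$ is processed before $(j+1,\sigma_{j+1})$, for all $i\le j<j_m$.

The type of a particle at time $t$ is known once its cluster at that time has been identified. Therefore the whole history is known at the start of the round that processes step $m$. In particular, at the start of each round the marks already read determine whether that round processes step $m$. The claim follows from Lemma~\ref{lem-order}(i), by summing over the rounds.

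(ii) Suppose that $j$ is skipped, and let $t=\sigma_{j+1}-1$. Then $t<\theta_j=\sigma_j$, so $D_j(t)<L_j$. Particle $j+1$ is delayed in slot $t$, and $D_{j+1}(t+1)\ge L_j+s>D_j(t)+s$. By (H3) it is held at time $\sigma_{j+1}$. $\Box$

\subsection{Spacing estimates}

We need one estimate in each direction. First consider the path from $(1,D_1(0))$. For this path, {\em $L_j$ is the final level of particle $j$}. Indeed, if this holds for $j-1$, then $j$ is a head at all times from $\sigma_j$ on, and so it is free from $\theta_j$ on. Define the {\em overshoots} $\xi_j\ge0$ by
\begin{equation}\label{eq-lindley}
L_j=\max\{D_j(0),\,L_{j-1}+s\}+\xi_j,\qquad L_0=-\infty .
\end{equation}
This is the recursion of a single-server queue, as in \cite{CFP07}, but the $\xi_j$ are now dependent.

\begin{definition}
A number $A$ is an {\em upper spacing} if, uniformly in $k$, the initial state and $i\le j$,
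$$
\E\exp\Big(\gamma\sum_{l=i}^{j}(\xi_l+s-A)\Big)\le C,\qquad \P\{\xi_j\le A-s\mid\xi_1,\ldots,\xi_{j-1}\}\ge c .
$$
\end{definition}

Now consider a path from any $(i,\ell)$. Call step $m$ {\em regular} if $\sigma_j>0$ for all $i<j\le j_m$. Up to a regular step, every particle after $i$ joins the path by being delayed. For $a>0$ put
$$
Y_m=D_{j_m}(t_m)-a\,j_m .
$$

\begin{definition}
A pair of positive numbers $(a,b)$ is an {\em ascent pair} if, uniformly in $k$, the initial state, $(i,\ell)$, $m_0$ and $y\ge 0$, on the event that step $m_0$ is regular,
\begin{equation}\label{eq-ascent}
\P\{Y_m\le Y_{m_0}+b(m-m_0)-y\ \mbox{ for some regular step } m\ge m_0\mid\cH_{m_0}\}\le Ce^{-\gamma y}.
\end{equation}
\end{definition}

Since $j_m$ is non-decreasing, \eqref{eq-ascent} remains true, with the same constants, when $a$ is decreased.

\begin{proposition}\label{prop-general}
Every cruise-control system has an upper spacing, and an ascent pair with $a>s$. Moreover, $\E\nu_j\le C$ for the path from $(1,D_1(0))$.
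\end{proposition}

{\em Proof.} On the path from $(1,D_1(0))$, the particle at each step is a held head. A rank cannot be lowered $R$ times in a row. So by (H1) and Lemma~\ref{lem-path}(i), whatever the history, this particle is released within $R$ steps with probability at least $\kappa^R$. Given $\xi_1,\ldots,\xi_{j-1}$, the number $\nu_j$ is therefore dominated by $RG$, where $G$ is geometric with mean $\kappa^{-R}$. Also $\xi_j\le v(1+\nu_j)$.

If the overshoots are conditionally dominated by a fixed variable with an exponential tail, then every $A$ such that $A-s$ exceeds the mean of that variable is an upper spacing. So any $A>s+v(1+R\kappa^{-R})$ will do.

Next let $a>s$. By Lemma~\ref{lem-path}(ii), the label increases by at most $2$ between consecutive regular steps. Each increase raises the level by at least $s$. Hence $Y_{m+1}-Y_m$ is at least the delay at step $m$ minus $2(a-s)$. By (H2) and Lemma~\ref{lem-path}(i), whatever the history, the next $R$ steps contain a delay with probability at least $\kappa^R$. Group the steps in blocks of $R$ and compare the number of delays with a Bernoulli random walk. This gives \eqref{eq-ascent} whenever $R(2(a-s)+b)<\kappa^R$. $\Box$

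For the CSMA model we use the following facts about a cluster that occupies $w\ge2$ sites. Each of its sites transmits with probability at least $1/3$, since it may have higher priority than both neighbors. Consequently, each transmits with probability at most $2/3$. An end site transmits with probability $1/2$ if $w=2$, and at least $5/8$ if $w\ge3$ (see the appendix). If an end site does not transmit, then its occupied neighbor does.

\begin{proposition}\label{prop-csma}
In the CSMA model, $4$ is an upper spacing. Every $(a,b)$ with $a>1$, $b>0$ and $a+3b<5/2$ is an ascent pair.
\end{proposition}

{\em Proof.} {\em Ascent pairs.} Put $\beta=(5/2-a)/3$, so that $b<\beta<1/2$. At each step the gap $g$ of the particle $j=j_m$ is $0$ or $1$. We show that $Y_m+\beta g$ has conditional mean increment at least $\beta$. If there is no regular next step, we declare this increment and all later ones to be $1$. This is consistent with the lower bounds below, and the increments are bounded.

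Suppose $g=0$. Either $j$ is delayed and the gap stays $0$, or $j$ moves and the gap becomes $1$. The increment is $1$ or $\beta$.

Suppose $g=1$, and let $\pi\le2/3$ be the probability that $j$ moves. If it does not move, it remains held and $Y$ increases by $1$. If it moves, its follower does not. Then $j$ is released, and $\sigma_{j+1}=t_m+1$. Unless $j+1$ is skipped, $Y$ increases by $2-a$. If $j+1$ is skipped, $Y$ increases by $2(2-a)$. So if skipping is impossible, or if $a\le2$, the mean increment is at least
$$
(1-\pi)+\pi(2-a)-\beta\ \ge\ 1-\tfrac23(a-1)-\beta\ =\ \beta .
$$
Since $j+1$ has not moved, it can be skipped only if it was the last particle of the cluster. In that case its site is an end site, and so $\pi\le1/2$. For $a>2$ the mean increment is then at least
$$
(1-\pi)+2\pi(2-a)-\beta\ \ge\ \tfrac52-a-\beta\ =\ 2\beta .
$$
As $b<\beta$, this proves \eqref{eq-ascent}.

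{\em Upper spacing.} Now the particle at each step is a head. Let $g$ be its gap, and let $w$ be the number of sites of its cluster. There are three possibilities.
\begin{itemize}
\item The head does not move. Then the second site has transmitted, and the new gap is $0$. If $w\ge3$, the third site is still occupied, so the new $w$ is not $2$.
\item The head moves and $g=0$. Then the new gap is $1$. If $w\ge2$, the second site is still occupied, so the new $w$ is at least $3$.
\item The head moves and $g=1$. Then it is released.
\end{itemize}
Let $Z_m$ be the number of delays before step $m$, minus twice the number of releases before step $m$, plus the potential $U(g,w)$ given below. When the path ends, set $U=0$ and stop $Z$.
$$
\begin{array}{cc|c|l}
g & w & U & \mbox{upper bound on the mean increment of } Z\\ \hline
0 & 1 & 0.62 & 0.6-0.62\\
0 & 2 & 1.02 & \frac12(1+1.02)-1.02\\[2pt]
0 & \ge3 & 0.62 & \frac38(1+0.62)-0.62\\[2pt]
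1 & 2 & 0.6 & \frac12(1+1.02)+\frac12(-2+1.02)-0.6\\[2pt]
1 & \ge3 & 0 & \frac38(1+0.62)+\frac58(-2+1.02)
\end{array}
$$
Every bound is at most $-0.005$, so $e^{\gamma Z_m}$ is a supermartingale for small $\gamma$. The steps of particles $i,\ldots,j$ lie between two stopping times of $(\cH_m)$. They contain $\xi_i+\cdots+\xi_j$ delays and at most $j-i+1$ releases. Optional stopping gives
$$
\E\exp\Big(\gamma\sum_{l=i}^j(\xi_l-2)\Big)\le e^{1.02\gamma}.
$$
Finally, a head moves with probability at least $1/2$, and two successive moves release it. So $\xi_j=0$ with conditional probability at least $1/4$. $\Box$

\begin{proposition}\label{prop-np}
In the Nagel--Paczuski model, every $A>v(v+2)$ is an upper spacing. Every $(a,b)$ with $a\ge v+1$, $b>0$ and $a+2b<v+2$ is an ascent pair.
\end{proposition}

{\em Proof.} At time $\sigma_j$ the level of $j$ exceeds the maximum in \eqref{eq-lindley} by at most $v-1$. Its further delay is dominated by that of an isolated car starting from rest. This delay has an exponential tail and mean $v+2\sum_{u=1}^{v-1}(v-u)=v^2$. Since $s+(v-1)+v^2=v(v+2)$, the first claim follows as in Proposition~\ref{prop-general}.

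No car is skipped between regular steps, because a car that has just been delayed is held. So the increment of $Y$ is at least $1$ with probability at least $1/2$, and it is always at least $v+1-a$. Its conditional mean is at least $(v+2-a)/2>b$. $\Box$

\section{Low density}
\label{sec-low}

We return to the circle, in the regime \eqref{eq-regime}.

\begin{theorem}\label{th-low}
Let $A$ be an upper spacing, and let $\rho<1/A$. From any initial state, the process without perturbations reaches an ideal state in expected time at most $Cn$. With A- or I-perturbations, $\phi_n\to v\rho$.
\end{theorem}

{\em Proof.} Fix $\epsilon>0$ such that $a_n\ge A+\epsilon$ for large $n$. Note that $A\ge s$. We divide the unperturbed evolution into trials, with time measured from the start of the trial.

Number the particles so that $M(0)=D_1(0)-a_n$. Then $D_k(0)\le D_1(0)+n-a_n$. The trial ends when the state is ideal or when
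\begin{equation}\label{eq-contact}
D_k(t)>D_1(0)+n-s .
\end{equation}
Until then, particle $1$ is a head. So during the trial, particles $1,\ldots,k$ may be coupled to evolve exactly as on the line.

For the line system put $W_j=L_j-a_nj-M(0)$. By \eqref{eq-lindley},
\begin{equation}\label{eq-W}
W_j\le(W_{j-1}+s-a_n)^++\xi_j,\qquad\mbox{and hence}\qquad W_j\le a_n-s+\max_{i\le j}\sum_{l=i}^j(\xi_l+s-a_n).
\end{equation}
Therefore $\E e^{\gamma W_j}\le C\sum_{l\ge1}e^{-\gamma\epsilon l}\le C$. It follows that the expected increase of $M$ during the trial is at most $\E\max_jW_j^+\le C\log n$. By \eqref{eq-time} and Proposition~\ref{prop-general}, the expected length of the trial is at most $\sum_j\E\nu_j\le Cn$.

Choose a constant $l$ with $\P\{W_{k-l}\le l\epsilon\}\ge1/2$. Conditionally on this event, the last $l$ overshoots are all at most $A-s$ with probability at least $c^l$. If $\xi_j\le A-s$, then \eqref{eq-W} gives $W_j\le\max\{A-s,\,W_{j-1}-\epsilon\}$. Thus $W_k\le A-s$ with probability at least $c^l/2$. In that case $L_k\le D_1(0)+n-s$. Then \eqref{eq-contact} never occurs, and the trial ends in an ideal state.

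The number of trials therefore has bounded mean. This proves the first claim, and shows that the total increase of $M$ has mean at most $C\log n$. Apply this bound after each perturbation, and use \eqref{eq-reloc}. We get $-a_nr_n\le\Delta_n\le Cr_n\log n$. The second claim follows from \eqref{eq-flux}. $\Box$

\section{High density}
\label{sec-high}

Throughout this section $(a_0,b_0)$ is an ascent pair with $a_0>1/\rho$. Fix $b\in(0,b_0)$, and $\epsilon>0$ such that $2\epsilon\le b$ and $b+2\epsilon\le b_0$. We will show that $M$ grows at rate at least $b-o(1)$. The key fact is that growth sustains itself: a discharge path started well above the initial levels stays regular, and so it keeps climbing.

\subsection{Finite speed of propagation}

\begin{lemma}\label{lem-local}
There is $\delta_0>0$ with the following property. Let $w<n/2$ and $t\le\delta_0w$. Consider two unperturbed systems, each on the circle or on the line, that use the same marks on $[x-w,x+w]$. Suppose that at each site of this interval their initial queues agree in the first $t$ places. Then, outside an event of the marks of probability at most $2e^{-cw}$, they make the same moves from the sites of $[x-w/2,x+w/2]$ in the first $t$ slots.
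\end{lemma}

{\em Proof.} We follow an interval on which, at time $u$, the queues agree in the first $t-u$ places. In slot $u$, examine disjoint blocks of $K$ sites inward from each end of the interval, until a screening block is found. By (H4) the moves between the two blocks agree. So the queues at time $u+1$ agree in the first $t-u-1$ places at all sites between the blocks, except possibly the first $v$.

Each end therefore advances by at most $KG+v$ in a slot, where the variables $G$ are geometric and independent across slots. If $\delta_0$ is small, a Chernoff bound shows that an end advances by more than $w/2$ in $t$ slots with probability at most $e^{-cw}$. $\Box$

\subsection{Growth sustains itself}

In this subsection there are no perturbations. For a label $i$ and $a\in\{a_n,a_0\}$, put
$$
F(t)=\max_{j\ge i}\,(D_j(t)-aj).
$$
This function is non-decreasing, and the maximum is attained at some $j\in[i,i+k)$. For $a=a_n$ we have $F=M$. For $a=a_0$ we have $M(t)\ge F(t)+(a_0-a_n)i$, and so \eqref{eq-osc} gives
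\begin{equation}\label{eq-MF}
M(t)-M(0)\ge F(t)-F(0)-n .
\end{equation}
Let $C_0=a_0+v+s$. Call particle $i$ a {\em seed} if it is held and
$$
D_j-D_i\le a_0(j-i)+C_0\quad\mbox{for all } j\ge i .
$$

\begin{lemma}\label{lem-window}
Let $T=\lfloor\delta n\rfloor$, where $\delta>0$ is a sufficiently small constant.

(i) Let $y\ge2a_0$. Outside an event of probability at most $Cn^2e^{-\gamma y}+e^{-cn}$, for all $0\le u\le 2T$ and $0\le m\le2T$,
$$
F(u)\ge F(0)+2y\quad\mbox{implies}\quad F(u+m)\ge F(u)+b_0m-y .
$$

(ii) If $i$ is a seed at time $0$ and $a=a_0$, then $\P\{F(T)\ge F(0)+b_0T-C\}\ge c$.
\end{lemma}

{\em Proof.} (i) Fix $j\in[i,i+k)$ and an integer $\ell\le D_j(0)+2vT$ with $\ell-aj\ge F(0)+2y$. Let $x=X_j(0)$ and $w=\lfloor n/3\rfloor$. Form a system on the line from the particles initially in $[x-w,x+w]$. They keep their labels. The marks are those of the circle on this interval, and are independent elsewhere. Consider the discharge path from $(j,\ell)$ in this system, on the event $\sigma_j\le2T$. Note that $\sigma_j>0$.

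Between regular steps the level grows by at most $v+2(s+v)$. So, for small $\delta$, all regular steps with $m\le2T$ have levels at most $D_j(0)+w/4$ and times at most $4T\le\delta_0w$. We may also assume $4vT\le w/4$. The particles of these steps then stay within $w/2$ of $x$ up to the times of the steps. By Lemma~\ref{lem-local}, outside an event of probability $2e^{-cw}$, they have the same trajectories on the circle up to those times. The same is true of particle $j$ up to time $2T$.

We claim that, for $m<2T$,
\begin{equation}\label{eq-barrier}
\mbox{if step $m$ is regular and $Y_m\ge F(0)+2a$, then step $m+1$ exists and is regular.}
\end{equation}
Indeed, write $l=j_m$. Then
$$
D_{l+1}(0)\le D_{l+2}(0)\le F(0)+a(l+2)\le D_l(t_m).
$$
So $l+1$ and $l+2$ belong to the line system, and $\sigma_{l+1}$ and $\sigma_{l+2}$ are positive whenever they are defined. By Lemma~\ref{lem-path}(ii), these two particles are not both skipped. This proves \eqref{eq-barrier}. In the same way, step $0$ exists, is regular, and belongs to $j$ or $j+1$. Hence $Y_0\ge\ell-aj-a$.

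By \eqref{eq-ascent}, outside an event of probability $Ce^{-\gamma y}$, every regular step satisfies
$$
Y_m\ge\ell-aj+b_0m-y\ge F(0)+2a .
$$
By \eqref{eq-barrier}, all steps $m\le2T$ then exist and are regular. Since $t_m\le\sigma_j+m$, we have $F(\sigma_j+m)\ge\ell-aj+b_0m-y$ on the circle.

Take a union bound over the at most $Cn^2$ pairs $(j,\ell)$. Given $u$, apply the result to a particle $j$ attaining $F(u)$ and to $\ell=D_j(u)$, for which $\sigma_j\le u$.

(ii) Use the same coupling and the path from $(i,D_i(0))$. Choose a constant integer $y\ge2(C_0+2a_0)$ so large that the bound in \eqref{eq-ascent}, with $y/2$ in place of $y$, is at most $1/2$. Let $m_0=Ry$. By (H2), with probability at least $\kappa^{m_0}$, particle $i$ is held up to time $m_0$ and is delayed at least $y$ times. Then $Y_{m_0}\ge F(0)+y-C_0$.

With conditional probability at least $1/2$, all later regular steps satisfy $Y_m\ge F(0)+2a_0+b_0(m-m_0)$. By \eqref{eq-barrier}, step $T$ is then regular. Outside the exceptional event of Lemma~\ref{lem-local} we have $F(T)\ge Y_T$, and (ii) follows. $\Box$

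\begin{lemma}\label{lem-persist}
Let $T_*=\lfloor e^{c_1n}\rfloor$, where $c_1>0$ is a sufficiently small constant.

(i) Outside an event of probability $e^{-cn}$, if $F(T)-F(0)\ge(b+\epsilon)T$, then for all $t\in[T,T_*]$,
$$
F(t)-F(0)\ge bt\qquad\mbox{and}\qquad F(t)-F((t-2T)^+)\ge bT .
$$

(ii) If the initial state has a seed, then with probability at least $c$ no ideal state is reached by time $T_*/2$, and
\begin{equation}\label{eq-run}
M(t)-M(0)\ge bt-Cn\quad\mbox{for all } t\le T_* .
\end{equation}
\end{lemma}

{\em Proof.} (i) Apply Lemma~\ref{lem-window}(i), with $y=\epsilon T$, at each starting time $qT\le T_*$. For small $c_1$ the total exceptional probability is at most $e^{-cn}$. If $F$ increases by at least $(b+\epsilon)T\ge2y$ over $[qT,(q+1)T]$, then
$$
F((q+1)T+m)\ge F((q+1)T)+b_0m-\epsilon T,\qquad 0\le m\le T.
$$
In particular, it increases by at least $(b+\epsilon)T$ over the next such interval. Both claims follow by induction on $q$.

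(ii) Combine (i) with Lemma~\ref{lem-window}(ii) and \eqref{eq-MF}. For the first claim, note that $F$ is constant once an ideal state is reached. $\Box$

\subsection{Seeds}

Part (i) of the next lemma is the ballot argument of \cite[Section 3]{SS19}, which is based on \cite{Tak67}. We give the short proof in our notation.

\begin{lemma}\label{lem-seed}
(i) A perturbation of any state produces a state with a seed with probability at least $c$.

(ii) From any state, the unperturbed process becomes ideal or acquires a seed in expected time at most $Cn^2$.
\end{lemma}

{\em Proof.} (i) Let $F_i=\max_{j\ge i}(D_j-a_0j)$, and call $i$ a {\em record} if the maximum is attained at $j=i$. The difference $F_i-F_{i+1}$ is at most $a_0$, and it vanishes unless $i$ is a record. Over a period these differences sum to $a_0k-n$. So a period contains at least $k-n/a_0\ge cn$ records. By \eqref{eq-reloc}, a record that is not itself relocated is a seed after the perturbation, provided that it is then held.

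Suppose some record is held. With probability $1-o(1)$, neither it nor its follower is relocated, and the target site is at distance more than $s$ from it. Then it remains held. Suppose instead that all records are released. The sites immediately behind them are empty and distinct. With probability at least $c$ the target is one of these sites and the corresponding record is not the relocated particle. That record acquires gap $1<s$.

(ii) As long as the state is not ideal, some particle is held. By (H2), a delay then occurs within $R$ slots with probability at least $\kappa^R$. By \eqref{eq-osc}, $M$ must increase by the time $kn+1$ delays have occurred. So it is enough to find a seed in the state just before $M$ increases.

Let $j$ be a particle that causes the increase. In that state $j$ is not free, and $D_j-a_nj>M-v$. Either $j$ is held, or its leader has gap less than $s$ and is held. In both cases some held particle $i$ satisfies $D_i-a_ni\ge M-v-s$. Since $a_n\le a_0$, this particle is a seed. $\Box$

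\subsection{High density: main result}

\begin{theorem}\label{th-high}
Let $(a_0,b_0)$ be an ascent pair, and let $1/a_0<\rho<1/(s-1)$.

(i) Apply one perturbation to an arbitrary state. With probability at least $c$, the unperturbed process started from the result avoids ideal states up to time $e^{cn}$.

(ii) With A- or I-perturbations, $\limsup_n\phi_n\le\rho(v-b_0)$. If $\rho>1/s$, the same bound holds without perturbations.
\end{theorem}

{\em Proof.} Part (i) follows from Lemmas~\ref{lem-seed}(i) and \ref{lem-persist}(ii).

For (ii), since $b<b_0$ is arbitrary, \eqref{eq-flux} shows that it suffices to prove $\Delta_n\ge b-o(1)$. Perturbations lower $M$ at rate at most $a_nr_n\to0$. So we need only count the growth of $M$ between them.

\medskip
{\em A-perturbations, or no perturbations.} Divide time into cycles, each consisting of a wait and a run. The wait lasts until there is a seed. By Lemma~\ref{lem-seed}, its conditional mean length is at most $C(n^2+1/r_n)=e^{o(n)}$. Without perturbations and with $\rho>1/s$, there are no ideal states, and the bound is $Cn^2$.

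Measure the time of a run from its start. The run ends when the state becomes ideal, or the inequality in \eqref{eq-run} first fails, or $\lfloor T_*/2\rfloor$ slots have passed. By Lemma~\ref{lem-persist}(ii), its conditional mean length is at least $cT_*$. Over any initial part of a run, $M$ grows by at least $b$ times the length of that part, minus $Cn$.

The runs of the cycles begun by time $t$ have total length at most $t+T_*$. So the expected number of these cycles is at most $(t+T_*)/(cT_*)$. In each of them the growth of $M$ falls short of $b$ per slot by at most $e^{o(n)}$ in conditional mean. Hence $\Delta_n\ge b-o(1)$.

\medskip
{\em I-perturbations.} The perturbations divide time into intervals. Their lengths are i.i.d.\ geometric with mean $1/r_n$, independent of the marks. Within an interval of length $S$, measure time from its start. Let $M(t)$ refer to the unperturbed process, continued beyond time $S$ with the same marks.

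Put $y_0=\log^2n$ and $T_0=\lceil\log^3n\rceil$, and let $C_1$ be a large integer. Say that the interval is {\em ignited at $u$} if
$$
u+T_0\le S\wedge C_1n\qquad\mbox{and}\qquad M(u+T_0)-M(u)\ge2y_0 .
$$
We prove three claims, with bounds uniform in the past.

{\em (a) Given the past before its opening perturbation, an interval is ignited with probability at least $c$.}

Since $r_n=O(1/n)$, we have $\P\{S\ge C_1n\}\ge c$. By Lemma~\ref{lem-seed}(i) and \eqref{eq-run}, the independent event $M(C_1n)-M(0)\ge n$ has probability at least $c$. On this event, some window of length $T_0$ in $[0,C_1n]$ contributes at least $cT_0\ge2y_0$.

{\em (b) Outside an event of probability $o(1)$, ignition at $u$ implies}
\begin{equation}\label{eq-ignite}
M(S)-M(u)\ge b(S-u-T_0)\qquad\mbox{and}\qquad M(S+T_0)-M(S)\ge3y_0 .
\end{equation}

Since $r_nT_*\to\infty$, we may condition on a value $S\le T_*$. Apply Lemma~\ref{lem-window}(i), with $y=y_0$, at all starting times $u\le C_1n$ and at $(S-2T)^+$. Apply Lemma~\ref{lem-persist}(i) at all $u\le C_1n$. The total exceptional probability is $o(1)$.

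Ignition at $u$ gives $M(u+T_0+m)-M(u)\ge b_0m$ for $m\le2T$. In particular $M(u+T)-M(u)\ge(b+\epsilon)T$, and the first inequality in \eqref{eq-ignite} follows. Now let $u'=\max\{u,S-2T\}$. We have $M(S)-M(u')\ge2y_0$, by ignition if $u'=u$, and by Lemma~\ref{lem-persist}(i) otherwise. Lemma~\ref{lem-window}(i), applied at time $u'$, gives $M(S+T_0)-M(S)\ge b_0T_0-y_0\ge3y_0$.

{\em (c) Outside an event of probability $o(1)$, if $M(S+T_0)-M(S)\ge3y_0$, then the next interval is ignited at $0$.}

Let $j$ attain $M(S+T_0)$ in the unperturbed continuation, and let $x$ be its site at time $S$. Given the state at time $S$, the perturbation is independent of $(j,x)$. Put $w=T_0^2$. There are at least $cn$ particles and at least $cn$ empty sites. So each of the following holds with probability $1-o(1)$:
\begin{itemize}
\item the target site is at distance more than $w+s$ from $x$;
\item the relocated particle is not $j$, and is not among the first $T_0$ at any site within $w$ of $x$;
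\item the exceptional event of Lemma~\ref{lem-local}, for these $T_0$ slots, occurs for no center on the circle;
\item the next interval has length at least $T_0$.
\end{itemize}
Then the particle $j$ has the same trajectory for $T_0$ slots with and without the perturbation. The perturbation raises its label by at most $1$ and does not raise $M$. So in the first $T_0$ slots of the next interval, $M$ grows by at least $3y_0-a_n\ge2y_0$. This proves (c).

Let $p_l$ be the probability that the $l$-th interval is ignited. By (a)--(c),
$$
1-p_{l+1}\le(1-c)(1-p_l)+o(1).
$$
Hence $p_l\ge1-o(1)$ for all large $l$. By (b) and (c) again, for large $l$ the interval is ignited at $0$ and satisfies \eqref{eq-ignite} with probability $1-o(1)$. We have $\E S^2\le2/r_n^2$ and $T_0=o(1/r_n)$. By the Cauchy--Schwarz inequality, the expected growth of $M$ in the interval is at least $(b-o(1))/r_n$. The first $l$ intervals take time asymptotic to $l/r_n$, and $M$ changes by a bounded amount in each slot. Therefore $\Delta_n\ge b-o(1)$. $\Box$

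\section{The phase transition}
\label{sec-transition}

The statements about $h^*$ hold for A- and I-perturbations, and for all rates satisfying \eqref{eq-regime}.

\begin{theorem}\label{th-general}
Every cruise-control system has $0<h^*<1/s$. Moreover, there are $h<1/s$ and $b>0$ such that $\limsup_n\phi_n\le\rho(v-b)$ for all $\rho\in(h,1/(s-1))$.
\end{theorem}

\begin{theorem}\label{th-csma}
Consider the CSMA model.

(i) If $\rho<1/4$, the expected absorption time is $O(n)$, and with perturbations $\phi_n\to\rho$.

(ii) If $2/5<\rho<1$, then after one perturbation of any state the process avoids absorption up to time $e^{cn}$ with probability at least $c$. With perturbations,
\begin{equation}\label{eq-csma}
\limsup_{n\to\infty}\phi_n\le\frac{2+\rho}{6}<\rho .
\end{equation}
In particular, $1/4\le h^*\le2/5$.

(iii) If $1/2<\rho<1$, then \eqref{eq-csma} also holds without perturbations. So the formal flux, which equals $\rho$ below $1/2$, has a downward jump of at least $1/12$ at $\rho=1/2$.
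\end{theorem}

\begin{theorem}\label{th-np}
In the Nagel--Paczuski model, the conclusions of Theorem~\ref{th-low} hold for $\rho<1/(v(v+2))$. For $1/(v+2)<\rho<1/(v+1)$, the conclusion of Theorem~\ref{th-high}(i) holds, and with perturbations
$$
\limsup_{n\to\infty}\phi_n\le\frac{1+(v-2)\rho}{2}<v\rho .
$$
\end{theorem}

{\em Proof of Theorems~\ref{th-general}--\ref{th-np}.} Apply Theorems~\ref{th-low} and \ref{th-high}, using Propositions~\ref{prop-general}, \ref{prop-csma} and \ref{prop-np}, respectively. In the two examples let $a_0\downarrow1/\rho$. Then $b_0$ can be taken arbitrarily close to $(5/2-1/\rho)/3$ for CSMA, and to $(v+2-1/\rho)/2$ for the Nagel--Paczuski model. $\Box$

\begin{remark}
The loss of flux measures the amount of contention. Only non-free particles are delayed. Conversely, each non-free particle is held or follows a held one, and a held particle is delayed within $R$ unperturbed slots with probability at least $\kappa^R$. So the stationary fraction of non-free particles lies between two constant multiples of $v\rho-\phi_n$, up to $o(1)$. In the CSMA model it tends to $0$ for $\rho<1/4$, and is bounded away from $0$ for $2/5<\rho<1$.
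\end{remark}

\section{Open CSMA networks}
\label{sec-open}

Consider $N$ nodes on a line or a circle, with the same access protocol and with external arrivals. In the {\em relay line}, packets arrive at node $1$, are forwarded from each node to the next, and leave after node $N$. In the {\em single-hop} network of \cite{SS18}, packets arrive at every node and leave after one transmission. In both cases the numbers of arrivals per slot at the input nodes are i.i.d.\ with mean $\lambda$. A network is {\em stable} if its queue-length process $Q=(Q_1,\ldots,Q_N)$ is positive recurrent.

Let $\mu_i$ be the probability that node $i$ transmits in the current state, with $\mu_i=0$ for empty or non-existent nodes. Let $c_N$ be its value on a fully occupied circle. The following inequality is proved in the appendix.

\begin{proposition}\label{prop-parking}
If node $i$ is occupied and the network is not a fully occupied circle, then
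$$
\mu_{i-1}+4\mu_i+\mu_{i+1}\ge5/2 .
$$
\end{proposition}

An inequality of this kind, with weights $(1,2,1)$, is used in \cite{SS18} to prove single-hop stability for $\lambda<3/8$. The main result there reaches $2/5$ by fluid limits.

\begin{theorem}\label{th-open}
(i) The relay line is stable for every $N$ if $\lambda<5/12$.

(ii) The single-hop line is stable if $\lambda<5/12$. The single-hop circle with $N\ge3$ is stable if $\lambda<(5/12)\wedge c_N$.
\end{theorem}

{\em Proof.} In each case we find a seminorm $\Lambda$ that is positive and continuously differentiable at all non-zero $Q\ge0$. We show that its derivative along the mean increment of $Q$ is at most $-c$ at every non-zero state. The arrivals have finite mean, so by dominated convergence the mean increment of $\Lambda$ is at most $-c/2$ outside a finite set. Foster's criterion then applies. Put $\eta=5/2-6\lambda>0$.

(i) Let $B_i=Q_1+\cdots+Q_i$, with $B_0=0$ and $B_i=B_N$ for $i>N$. For $1\le i\le N$ put
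$$
z_i=2^{-i}(B_{i-1}+4B_i+B_{i+1}),\qquad z^*=\max_iz_i .
$$
The mean increment of $B_i$ is at most $\lambda-\mu_i$. So that of $z_i$ is at most $-2^{-i}\eta$ if $Q_i>0$, and at most $2^{-i}\cdot5/2$ in any case.

Suppose $Q_i=0$, and write $x=B_{i-1}=B_i$ and $q=B_{i+1}-B_i$. Comparing with $z_{i-1}$ and $z_{i+1}$, we get
$$
2^iz^*\ge10x,\qquad 2^iz^*\ge3x+\tfrac52q .
$$
These bounds also hold at the ends, since $x=0$ for $i=1$ and $q=0$ for $i=N$. Hence
$$
2^iz_i=6x+q=\tfrac{12}{25}\cdot10x+\tfrac25\big(3x+\tfrac52q\big)\le\tfrac{22}{25}\,2^iz^* .
$$
In particular, $z^*$ is attained at an occupied node. For $\Lambda=(\sum_i|z_i|^p)^{1/p}$, the derivative along the mean increment is therefore at most
$$
(z^*/\Lambda)^{p-1}\Big(-2^{-N}\eta+\tfrac52\big(\tfrac{22}{25}\big)^{p-1}\Big).
$$
The first factor is at least $1/N$, and the second is negative for large $p$.

(ii) Take $\Lambda^2=\sum_iQ_i(Q_{i-1}+4Q_i+Q_{i+1})$, with $Q_i=0$ at non-existent nodes. This form is positive definite. The derivative of $\Lambda$ along the mean increment is at most
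$$
\Lambda^{-1}\sum_iQ_i\,(6\lambda-\mu_{i-1}-4\mu_i-\mu_{i+1}).
$$
For occupied $i$ the bracket is at most $-\eta$, except on a fully occupied circle, where it equals $6(\lambda-c_N)<0$. $\Box$

\section{Discussion and further conjectures}
\label{sec-discuss}

Our two bounds on $h^*$ come from the worst and the best behavior of a cluster near the discharge path. They coincide for the Nagel--Paczuski model with $v=1$, where both equal $1/3$. For $v=5$ they give $1/35\le h^*\le1/7$, and the simulations in \cite{NP95} give about $0.0655$. Potentials that depend on more of the cluster may narrow the gap. To close it by this method, one would have to show that the discharge of a large jam forgets how the jam was fed. The following is a form of the outflow hypothesis of \cite{NP95}.

\begin{conjecture}
Consider the CSMA model or the Nagel--Paczuski model on the line, started from $k$ particles at rest and packed as tightly as possible. Then $(L_k-L_1)/k\to1/h^*$ in probability. On the circle, $\limsup_n\phi_n<v\rho$ for every $\rho>h^*$.
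\end{conjecture}

Several other statements in \cite[Appendix B]{SS19} remain open. We have not shown that the flux converges in the jammed phase, or that for $\rho>1/2$ its limit is unaffected by I-perturbations. We have not shown that the jammed particles form very large clusters. Nor have we shown that the flux tends to the parking constant $(1-e^{-2})/2\approx0.432$ as $\rho\to\infty$. Theorem~\ref{th-open} does show that an arbitrarily long relay line carries any load below $5/12\approx0.417$. This exceeds $2/5$, and hence exceeds the throughput at which free flow on the circle breaks down.

\appendix
\section{Proof of Proposition~\ref{prop-parking}}

We use the standard description of random sequential adsorption (see, e.g., \cite{Ev93}). Let the nodes be examined at independent uniform times in $[0,1]$. Suppose that node $i$ has $l$ consecutive occupied nodes on one side. Given that $i$ is examined at time $t$, let $P_l(t)$ be the probability that its neighbor on that side has not been selected earlier. Then $P_0=1$ and $P_l(t)=1-\int_0^tP_{l-1}(u)\,du$, so
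$$
P_l(t)=\sum_{j=0}^l\frac{(-t)^j}{j!}.
$$
The two sides are independent until $i$ is examined. So an occupied node with $l$ and $r$ consecutive occupied nodes on its two sides transmits with probability
$$
I(l,r)=\int_0^1P_l(t)P_r(t)\,dt .
$$
On $[0,1]$ we have $0\le P_1\le P_3\le P_l$ for all $l\ge2$. Direct integration gives
$$
I(0,1)=\tfrac12,\quad I(0,3)=\tfrac58,\quad I(1,1)=\tfrac13,\quad I(1,2)=\tfrac38,\quad I(1,3)=\tfrac{11}{30},\quad I(2,3)=\tfrac49,\quad I(3,3)=\tfrac{179}{420}.
$$
In particular $I(0,r)\ge5/8$ for $r\ge2$, as used in Section~\ref{sec-path}. Recall also that exactly one of an end node and its occupied neighbor transmits.

Let $\Sigma=\mu_{i-1}+4\mu_i+\mu_{i+1}$, and assume $l\le r$. If $l=r=0$, then $\Sigma=4$. If $l=0<r$, then $\Sigma=1+3\mu_i\ge5/2$. Otherwise
$$
\Sigma=I(l-1,r+1)+4I(l,r)+I(l+1,r-1).
$$
If $l=1$, this equals $1+3I(1,r)+I(2,r-1)$. That is $8/3$ for $r=1$, it is $5/2$ for $r=2$, and it is at least $1+\frac{11}{10}+\frac49>\frac52$ for $r\ge3$. If $l=2$, then $\Sigma\ge\frac{11}{30}+\frac{16}{9}+\frac{11}{30}>\frac52$. If $l\ge3$, then $\Sigma\ge6\cdot\frac{179}{420}>\frac52$. $\Box$

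\end{document}
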